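\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{strat}{Strategy}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sF}{\mathsf F}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\E}{E}

\begin{document}

\title{Totally-Reflective Genera and Kneser Neighbours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turkalj's classification of the totally-reflective, primitive genera in
dimension $3$ and $4$ consists of a reduction to finitely many genera and a
machine test of these. We give an elementary proof of the whole reduction, with
stronger bounds, by comparing the roots of a lattice with those of one Kneser
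neighbour. Neither the mass formula nor the classification of reflective
lattices is needed. We do not repeat the machine test, but we point out two
totally-reflective genera that appear to be missing from its published output.
\end{abstract}

\maketitle

\section{Introduction}

A genus of positive definite lattices is totally-reflective if each of its
members has a root system of full rank. By a lemma of Vinberg, such genera arise
at the cusps of arithmetic hyperbolic reflection groups, cf.\ \cite{SW}.
Scharlau and Walhorn derived from work of Biermann that the primitive ones are
finite in number in each dimension $\geq 3$ (\cite{SW}, Theorem 1.4), and
Esselmann \cite{Ess} showed that their dimension is at most $20$. Walhorn
\cite{Wal} treated the square free case in dimension $3$. The general case in
dimension $3$ and $4$ is the subject of Turkalj's paper \cite{Tur}; see also
\cite{Tur2}, Chapter 2.

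Turkalj bounds the determinant by playing the mass of a genus against the mass
of its reflective classes. This takes the Minkowski--Siegel formula with its
dyadic factors, estimates for $L$-values, the classification of Scharlau and
Blaschke \cite{SB}, a theorem of Berger, and monotonicity properties of two
majorants. The final search stops because of the finiteness theorem quoted
above.

We replace all of these by one observation. If $\alpha$ is a root of a lattice
and $\beta$ is a root of an $\ell$-neighbour, then
$4\ell^2\cos^2\angle(\alpha,\beta)$ is an integer, and it is divisible by every
prime that occurs in the ratio of the two norms. The neighbour can be chosen so
that enough of these integers are nonzero.

\begin{strat}
Let $L$ be strongly square free and totally-reflective, of dimension
$n\in\{3,4\}$ and determinant $d$.
\begin{itemize}
\item[Step 1:] For each prime $\ell\geq7$ not dividing $d$, the product of the
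odd prime factors of $d$ is at most $(4\ell^2/3)^{9/4}$. Hence $d$ has at most
seven prime factors (Theorem \ref{thm:number}).
\item[Step 2:] For each prime $\ell\geq n$ with $\ell^{n-2}\nmid d$, all prime
factors of $d$ are less than $4\ell^2$. Together with Step 1, this shows that
none exceeds $673$, and it improves every bound in Theorems 3.8 and 3.12 of
\cite{Tur} (Theorem \ref{thm:size}).
\item[Step 3:] Partial duals lead to the square free genera (section 4.1).
\item[Step 4:] Pre-images under Watson's transformation lead to all remaining
genera. Only the primes $2$ and $3$ can newly enter the determinant, and the
process stops (Theorem \ref{thm:main}).
\end{itemize}
\end{strat}

As in \cite{Tur}, the result is an explicit finite enumeration whose output is
the classification. We prove that it is complete and that it terminates. We have
not run it, so the numbers of genera are not derived here. Section 5 explains
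how our results bear on the numbers reported in \cite{Tur}.

The division into four steps is taken from \cite{Tur}. The operations in Steps 3
and 4 go back to Watson \cite{Wat}, and Lorch and Kirschmer \cite{LK} used the
same scheme for genera of class number one. Neighbours are due to Kneser
\cite{Kne}. Bounding ratios of root norms by products of Cartan numbers, and
enclosing a lattice between a root lattice and its weight lattice, are familiar
devices for the roots of a single lattice, cf.\ \cite{Nik}, \cite{All},
\cite{SB}. So is the passage to an orthogonal complement, cf.\ \cite{Bug}. What
seems to be new is the use of Cartan numbers between two different lattices of
a genus.

\section{Background}

\subsection{Integral lattices}
Lattices $(L,b)$ over $\ZZ$ are positive definite and integral, and their
dimension $n$ is $3$ or $4$ unless stated otherwise. We write $Q(x)=b(x,x)$ for
the norm, $V=L\otimes\QQ$, $L_p=L\otimes\ZZ_p$, $L^\#$ for the dual and
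${}^{a}L$ for $(L,ab)$. The lattice is \emph{primitive} if $b(L,L)=\ZZ$. It is
\emph{square free} if for each prime $p$ we have $L_p=L_0\perp{}^{p}L_1$ with
$L_0,L_1$ unimodular, and \emph{strongly square free} if moreover
$\dim L_0\geq\dim L_1$ for each $p$. We put
\[
 \rho(L):=\prod_{p\mid\det L,\ p\neq2}p .
\]
Besides Jordan decompositions, we use the following textbook facts.
\begin{itemize}
\item[(F1)] The completions of a lattice on $V$ can be changed arbitrarily at
finitely many primes (\cite{OM}, 81:14). Up to isometry, the genus of $L$
consists of the lattices with completions $\sigma_pL_p$, where
$\sigma_p\in O(V_p)$ and $\sigma_p=1$ for almost all $p$.
\item[(F2)] A positive integer represented by every $L_p$ is represented by some
lattice in the genus of $L$ (\cite{OM}, 102:5).
\item[(F3)] Let $p$ be odd. A nondegenerate quadratic space over $\FF_p$ of
dimension $\geq2$ represents every nonzero element. It has $p+1$ isotropic lines
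in dimension $3$, and at least $p^2+1$ in dimension $4$. In dimension $1,2,3,4$
its orthogonal group has order $2$, $2(p\pm1)$, $2p(p^2-1)$,
$2p^2(p^2-1)(p^2\pm1)$ respectively (\cite{Tay}, Chapter 11).
\end{itemize}

\subsection{Reflective lattices}
For $0\neq\alpha\in V$ let $\alpha^\vee(y)=2b(y,\alpha)/Q(\alpha)$ and
$s_\alpha(y)=y-\alpha^\vee(y)\alpha$. A \emph{root} of $L$ is a primitive vector
$\alpha\in L$ with $s_\alpha L=L$, or equivalently with
$\alpha^\vee(L)\subseteq\ZZ$. The roots form a reduced crystallographic root
system $R(L)$ with Weyl group $W(L)$. We call $L$ \emph{reflective} if $R(L)$
spans $V$. If this holds throughout the genus, then $L$ and its genus are
\emph{totally-reflective}. Recall that
\begin{itemize}
\item[(F4)] the stabilizer of a vector in a Weyl group is generated by the
reflections it contains (\cite{Hum}, Theorem 1.12).
\end{itemize}

\begin{defn}
A \emph{frame} of $L$ is a set of $n$ pairwise orthogonal roots. A \emph{root
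basis} is either a frame or, for $n=4$, a set of four roots with Cartan matrix
of type $2\sA_2$.
\end{defn}

Let $\alpha_1,\dots,\alpha_n$ be linearly independent roots. Then
\begin{equation}\label{eq:sandwich}
 \textstyle\sum_i\ZZ\alpha_i\ \subseteq\ L\ \subseteq\
 \{y\in V \mid \alpha_i^\vee(y)\in\ZZ\text{ for all }i\},
\end{equation}
and the index of the first group in the last is the determinant of the Cartan
matrix. For a root basis this is $8$ if $n=3$, and $16$ or $9$ if $n=4$.
Therefore:
\begin{itemize}
\item[($*$)] For every prime $p\geq n$, a root basis is a basis of $L_p$, and
its coroots $\alpha_i^\vee$ are a basis of $\operatorname{Hom}(L_p,\ZZ_p)$.
\end{itemize}

\begin{lem}\label{lem:frame}
A primitive, reflective lattice $L$ without a frame has dimension $4$, and
either $R(L)$ is of type $2\sA_2$ or $\det L\in\{5,125\}$.
\end{lem}

\begin{proof}
If $\alpha_1,\dots,\alpha_{n-1}$ are pairwise orthogonal roots, then
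$-s_{\alpha_1}\cdots s_{\alpha_{n-1}}$ is a reflection preserving $L$, and its
root completes a frame. The only root systems of rank $n\in\{3,4\}$ without
$n-1$ pairwise orthogonal roots are $2\sA_2$ and $\sA_4$. For a base of $\sA_4$
the index in \eqref{eq:sandwich} is $5$, so $L$ is $\sA_4$ or
${}^{5}\sA_4^\#$.
\end{proof}

The finitely many quaternary genera of determinant $5$ or $125$ satisfy all the
bounds below trivially. We disregard them when proving bounds or finiteness, so
that every reflective lattice under consideration has a root basis.

\subsection{Neighbours}
Let $\ell$ be an odd prime, which may divide $\det L$. Call $x\in L$
\emph{admissible} if $\ell\mid Q(x)$ and $b(x,L)\not\subseteq\ell\ZZ$. By
Hensel's lemma, $x$ is then congruent modulo $\ell L_\ell$ to an isotropic
vector $e$, and
\[
 L_\ell=(\ZZ_\ell\, e+\ZZ_\ell f)\perp C,\qquad Q(e)=Q(f)=0,\quad b(e,f)=1 .
\]
We define a \emph{neighbour $N$ of $L$ along $x$} by
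\[
 N_\ell=(\ZZ_\ell\,\ell^{-1}e+\ZZ_\ell\,\ell f)\perp C,\qquad
 N_p=L_p\quad(p\neq\ell).
\]
The following properties can be read off from this description.
\begin{itemize}
\item[(N1)] $N$ is in the genus of $L$, $\ell N\subseteq L$ and
$\ell L\subseteq N$.
\item[(N2)] A vector $y\in L$ lies in $N$ if and only if $\ell\mid b(x,y)$.
\item[(N3)] If $y\in N\setminus L$, then $\ell y\equiv kx \pmod{\ell L}$ with
$\ell\nmid k$.
\item[(N4)] If $\ell\geq n$, every root basis of $N$ has a member outside $L$.
\end{itemize}
For (N4), use ($*$) and $N_\ell\not\subseteq L_\ell$.

\section{Bounds in the strongly square free case}

Let $N$ be a neighbour of $L$ along $x$. For $\alpha\in R(L)$ and
$\beta\in R(N)$ put
\[
 m(\alpha,\beta):=4\ell^2\,\frac{b(\alpha,\beta)^2}{Q(\alpha)Q(\beta)}
 =4\ell^2\cos^2\angle(\alpha,\beta).
\]
All our bounds come from the next lemma.

\begin{lem}\label{lem:key}\
\begin{itemize}
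\item[(a)] There are integers $a,a'$ with $m(\alpha,\beta)=aa'\leq4\ell^2$ and
$aQ(\alpha)=a'Q(\beta)$.
\item[(b)] If $v_p(Q(\alpha))\neq v_p(Q(\beta))$ for a prime $p$, then
$p\mid m(\alpha,\beta)$.
\item[(c)] If $\ell\nmid\alpha^\vee(x)$ and $\beta\notin L$, then
$m(\alpha,\beta)>0$.
\end{itemize}
\end{lem}

\begin{proof}
By (N1), $a=\alpha^\vee(\ell\beta)$ and $a'=\beta^\vee(\ell\alpha)$ are
integers. This gives (a), and (b) follows. In (c), property (N3) yields
$a\equiv k\alpha^\vee(x)\not\equiv0\pmod\ell$.
\end{proof}

The condition on $x$ in (c) is easy to meet for several roots at once.

\begin{lem}\label{lem:avoid}
Let $\ell\geq7$ be a prime not dividing $\det L$. Then all roots of $L$ have
norm prime to $\ell$. Given at most three roots if $n=3$, or at most six if
$n=4$, there is an admissible $x$ with $\ell\nmid\alpha^\vee(x)$ for each given
root $\alpha$.
\end{lem}

\begin{proof}
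As $\alpha$ is primitive and $L_\ell$ is unimodular, we have
$b(\alpha,L_\ell)=\ZZ_\ell$. So $\alpha^\vee(L)\subseteq\ZZ$ forces
$\ell\nmid Q(\alpha)$. The hyperplane $\alpha^\perp$ of $L/\ell L$ is thus
nondegenerate. It contains at most $2$ isotropic lines if $n=3$, and $\ell+1$ if
$n=4$. Since $\ell+1>3\cdot2$ and $\ell^2+1>6(\ell+1)$, by (F3) some isotropic
line lies in none of the given hyperplanes.
\end{proof}

\subsection{The number of prime factors}
We start in dimension $3$ and then reduce dimension $4$ to it. Throughout,
$T:=4\ell^2/3$. For $\ell\geq7$ we have $T>16$, and so $2T^2<T^{9/4}$.

\begin{prop}\label{prop:three}
Let $L$ be primitive and totally-reflective of dimension $3$, and let
$\ell\geq7$ be a prime not dividing $\det L$. Then $\rho(L)\leq T^{9/4}$.
\end{prop}

\begin{proof}
Take a frame $\alpha_1,\alpha_2,\alpha_3$ of $L$, choose $x$ for it by Lemma
\ref{lem:avoid}, and let $N$ be a neighbour along $x$. Number a frame
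$\beta_1,\beta_2,\beta_3$ of $N$ so that $\beta_j\notin L$ exactly for
$j\leq c$. By (N4), $c\geq1$. For each $j\leq c$, the three numbers
$m_{ij}=m(\alpha_i,\beta_j)$ are positive integers by Lemma \ref{lem:key}, and
their sum is $4\ell^2$ by Pythagoras. The inequality of the arithmetic and
geometric means gives
\[
 P:=\prod_{j\leq c}m_{1j}m_{2j}m_{3j}\leq T^{3c}.
\]

Let $p$ be an odd prime factor of $\det L$. By ($*$), both frames are orthogonal
bases of $L_p=N_p$. So the triples $v_p(Q(\alpha_i))$ and $v_p(Q(\beta_j))$ agree
up to order. They are not constant, because $L$ is primitive. Hence some value
occurs exactly once in each, say at $\alpha_g$ and at $\beta_h$. By Lemma
\ref{lem:key}(b), $p$ divides $m_{gj}$ for $j\neq h$ and $m_{ih}$ for $i\neq g$.
Thus
\[
 p^{c+1}\mid P\quad\text{if }h\leq c,\qquad\qquad p^{c}\mid P\quad\text{if }h>c.
\]

We claim that $h>c$ forces $p=3$. In this case $\beta_h\in L$. Its norm is prime
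to $\ell$, and $L$ agrees with $N$ away from $\ell$, so $\beta_h$ is a root of
$L$. It is not $\pm\alpha_g$, since $\alpha_g\notin N$ by (N2). So
$b(\alpha_i,\beta_h)\neq0$ for some $i\neq g$. The norms of two non-orthogonal
roots of $L$ have ratio $1$, $2^{\pm1}$ or $3^{\pm1}$, and here the ratio
involves $p$. This proves the claim.

If $c=3$, we obtain $\rho(L)^4\leq T^9$. If $c\leq2$, we obtain
$\rho(L)^{c+1}\leq3T^{3c}$, whence $\rho(L)<2T^2<T^{9/4}$.
\end{proof}

\begin{lem}\label{lem:short}
Every strongly square free genus of dimension $4$ contains a lattice with a
vector of norm $1$ or $2$.
\end{lem}

\begin{proof}
Let $L$ belong to the genus. For odd $p$, the unimodular component of $L_p$ has
dimension $\geq2$ and represents both numbers. By (F2) it remains to show that
$L\otimes\ZZ_2$ represents one of them. This lattice is an orthogonal sum of
pieces $\langle u\rangle$, $\langle2u\rangle$, $H$ and ${}^{2}H$, where $u$ is a
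unit and $H$ has norm form $2yz$ or $2(y^2+yz+z^2)$. Each $H$ represents $2$. So
we may assume that $L\otimes\ZZ_2=\langle u,u'\rangle\perp C$ with units $u,u'$.
Every piece, and hence $C$, represents some $t$ with $v_2(t)\in\{1,2\}$.

It suffices to find a value $w$ of $\langle u'\rangle\perp C$ and a
$k\in\{1,2\}$ with $u+w\equiv k\pmod 8$, for then $(k-w)/u$ is a square in
$\ZZ_2$. If $u\equiv1\pmod4$, one of $w=0$, $w=4u'$ works. By symmetry, only
$u\equiv u'\equiv3\pmod4$ is left. Here one of $t$, $t+4u'$ works if $v_2(t)=1$,
and one of $u'$, $u'+t$ works if $v_2(t)=2$.
\end{proof}

\begin{prop}\label{prop:four}
Let $L$ be strongly square free and totally-reflective of dimension $4$, and let
$\ell\geq7$ be a prime not dividing $\det L$. Then $\rho(L)\leq T^{9/4}$.
\end{prop}

\begin{proof}
Suppose first that every lattice in the genus has a frame. By Lemma
\ref{lem:short} we may assume that $L$ contains a vector $v$ of norm $1$ or $2$.
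Put $K=L\cap v^\perp$. For odd $p$ we have $L_p=\ZZ_pv\perp K_p$, and $K_p$ has
a nonzero unimodular component. So $\rho(K)=\rho(L)$, and $K$ is primitive after
scaling by a power of $2$. By Proposition \ref{prop:three}, it is enough to show
that $K$ is totally-reflective.

Let $K'$ have completions $\sigma_pK_p$ as in (F1). Extend $\sigma_p$ by
$\sigma_pv=v$, and let $L'$ have completions $\sigma_pL_p$. Then $L'$ is in the
genus of $L$, $v$ is a root of $L'$, and $K'=L'\cap v^\perp$. Since $L'$ has a
frame, $W(L')$ contains $-1$ and hence $-s_v$. This element fixes $v$, so by
(F4) it is a product of reflections in roots lying in $K'$. It has no nonzero
fixed vector in $v^\perp$, so these roots span $v^\perp$. Thus $K'$ is
reflective.

In the remaining case we may assume, by Lemma \ref{lem:frame}, that
$R(L)=\{\pm\alpha_1,\dots,\pm\alpha_6\}$ is of type $2\sA_2$. Choose $x$ for
these six roots by Lemma \ref{lem:avoid}, and by (N4) a root $\beta\notin L$ of
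a neighbour along $x$. The orthogonal projections onto the six root lines add up
to $\frac32$ times the identity. So the six positive integers
$m(\alpha_i,\beta)$ have sum $6\ell^2$, and their product is at most
$\ell^{12}$. By ($*$) and primitivity, a prime factor $p\geq5$ of $\det L$
divides the root norm of exactly one of the two components. By Lemma
\ref{lem:key}(b), it divides at least three of the six integers. Hence
$\rho(L)\leq3\ell^4<2T^2<T^{9/4}$.
\end{proof}

We now take $\ell$ as small as possible.

\begin{thm}\label{thm:number}
Let $L$ be strongly square free and totally-reflective, and let $\ell$ be the
least prime $\geq7$ not dividing $\det L$. Then one of the following holds:
\begin{itemize}
\item[(a)] $\ell\leq17$ and $\rho(L)<658000$;
\item[(b)] $\ell=19$ and $\rho(L)=7\cdot11\cdot13\cdot17\cdot k$ with $k<64$;
\item[(c)] $\ell=23$ and $\rho(L)=7\cdot11\cdot13\cdot17\cdot19\cdot k$ with
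$k<8$.
\end{itemize}
In particular, $\det L$ has at most seven distinct prime factors.
\end{thm}

\begin{proof}
Let $F(\ell)=(4\ell^2/3)^{9/4}$, and let $\Pi(\ell)$ be the product of the
primes $p$ with $7\leq p<\ell$. Then $\Pi(\ell)$ divides $\rho(L)$, and
$\rho(L)\leq F(\ell)$ by Propositions \ref{prop:three} and \ref{prop:four}. But
\[
 F(29)<7300000<7436429=\Pi(29).
\]
Passing from a prime $\ell\geq29$ to the next multiplies $\Pi$ by $\ell$. By
Bertrand's postulate it multiplies $F$ by less than $2^{9/2}<23$. Therefore
$\ell\leq23$, and the three cases follow from
\[
 F(17)<658000,\quad F(19)<1086000<64\,\Pi(19),\quad F(23)<2564000<8\,\Pi(23).
\]
A product of seven distinct odd primes is at least $4849845$, so $\rho(L)$ has
at most six prime factors.
\end{proof}

\subsection{The size of the prime factors}
To bound a single prime we need to control only two roots of $L$. This allows
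smaller values of $\ell$, including some that divide the determinant.

\begin{prop}\label{prop:prime}
Let $L$ be primitive and totally-reflective, and let $\ell\geq n$ be a prime
with $\ell^{n-2}\nmid\det L$. Then every prime factor $p$ of $\det L$ satisfies
$p<4\ell^2$.
\end{prop}

\begin{proof}
We may assume $p\geq5$. Divide a root basis of $L$ into two parts, according to
whether $p$ divides the norm. The parts are orthogonal to each other. Both are
nonempty by ($*$), since $L$ is primitive and $p\mid\det L$. By ($*$) at $\ell$,
they span the summands of a decomposition $L/\ell L=X\perp X'$.

The form on $L/\ell L$ has rank $\geq3$, because $\ell^{n-2}\nmid\det L$. We may
therefore assume that it has rank $\geq2$ on $X$. If it is nonzero on $X'$,
choose $u'\in X'$ with $Q(u')\neq0$, and by (F3) a vector $u\in X$ with
$Q(u)=-Q(u')$. Otherwise it has rank $\geq3$ on $X$; then choose any nonzero
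$u'\in X'$ and an isotropic $u\in X$ outside the radical. In both cases $u+u'$
lifts to an admissible $x\in L$.

The coroots of either part vanish on the span of the other. As $u$ and $u'$ are
nonzero, ($*$) shows that there are roots $\alpha,\alpha'$, one in each part,
whose coroots are nonzero on $x$ modulo $\ell$. By (N4), a neighbour along $x$
has a root $\beta\notin L$. By Lemma \ref{lem:key}, the integers
$m(\alpha,\beta)$ and $m(\alpha',\beta)$ lie between $1$ and $4\ell^2$, and $p$
divides one of them.
\end{proof}

\begin{thm}\label{thm:size}
Let $L$ be strongly square free and totally-reflective. Write
$\det L=p_1^2\cdots p_r^2\,q_1\cdots q_s$ with distinct primes $p_1<\dots<p_r$
and $q_1<\dots<q_s$, where $r=0$ if $n=3$. Then $r+s\leq7$, and the following
bounds hold.
\[
\begin{array}{cc|c|c|c|c|c|c|c}
 & i & 1&2&3&4&5&6&7\\ \hline
 n=3 & q_i\leq & 31&97&193&479&673&569&61\\ \hline
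 n=4 & p_i\leq & 97&193&479&673&673&569&61\\
 n=4 & q_i\leq & 673&673&673&673&479&193&61
\end{array}
\]
\end{thm}

\begin{proof}
Theorem \ref{thm:number} gives $r+s\leq7$. For $\ell=3,5,7,11,13$, the largest
primes below $4\ell^2$ are $31,97,193,479,673$.

No prime factor exceeds $673$. To see this, let $\ell$ be as in Theorem
\ref{thm:number}. For $\ell\leq13$ apply Proposition \ref{prop:prime}. For
$\ell=17$, the number $\rho(L)<658000$ is a multiple of $1001$. For $\ell\geq19$
no prime factor exceeds $61$.

In particular, a prime factor above $61$ forces $\rho(L)<658000$. The sixth
member $t$ of an increasing sequence of prime factors satisfies
$3\cdot5\cdot7\cdot11\cdot t\leq\rho(L)$, so $t\leq569$. The seventh satisfies
$15015\,t\leq\rho(L)$, so $t\leq61$.

The other entries come from Proposition \ref{prop:prime}. If $n=3$ and $q_i$
exceeds the $i$-th odd prime, then one of the first $i$ odd primes does not
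divide $\det L$ and can serve as $\ell$. If $n=4$ and $p_i$ exceeds the $i$-th
prime $\geq5$, then one of the first $i$ primes $\geq5$ is not among
$p_1,\dots,p_r$ and can serve as $\ell$. Finally, if $n=4$ and $q_i$ occurs,
then $r\leq7-i$, so one of the first $8-i$ primes $\geq5$ can serve as $\ell$.
\end{proof}

\begin{rem}\label{rem:compare}
Theorem 3.12 of \cite{Tur} has $s\leq9$ for $n=3$, and $r\leq9$, $s\leq8-r$ for
$n=4$. Its first seven bounds in our three rows are
\[
\begin{array}{rrrrrrr}
 89&257&733&1063&1033&607&293\\
 191&661&1601&2069&1831&997&449\\
 11287&6427&3613&1597&653&229&67
\end{array}
\]
So Theorem \ref{thm:size} contains that theorem, as well as Theorem 3.8 of
\cite{Tur}.
\end{rem}

\section{Completing the classification}

We use the \emph{partial dual} of a square free lattice and the \emph{Watson
transformation} of an arbitrary one:
\[
 \D_p(L)={}^{p}(p^{-1}L\cap L^\#),\qquad \E_p(L)=L+(p^{-1}L\cap pL^\#).
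\]
The next lemma is standard (cf.\ \cite{Tur}, section 4). We include its proof.

\begin{lem}\label{lem:ops}
Let $\Phi$ be $\D_p$ or $\E_p$. Every lattice in the genus of $\Phi(L)$ is
isometric to $\Phi(L')$ for some $L'$ in the genus of $L$. If $L$ is
totally-reflective, so is $\Phi(L)$.
\end{lem}

\begin{proof}
The operation $\Phi$ commutes with completion and with isometries. So the
lattice with completions $\sigma_q\Phi(L)_q$ is $\Phi(L')$, where
$L'_q=\sigma_qL_q$, and every reflection preserving $L'$ preserves $\Phi(L')$.
\end{proof}

\subsection{Square free genera}
At $p$, the operation $\D_p$ turns $L_0\perp{}^{p}L_1$ into
$L_1\perp{}^{p}L_0$. At the other primes it scales the form by a unit. On
isometry classes of square free lattices, the $\D_p$ are commuting involutions.

Let $L$ be square free and primitive. Applying $\D_p$ at all primes with
$\dim L_0<\dim L_1$ gives a strongly square free lattice $M$, whose determinant
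is still divisible by these primes. By Lemma \ref{lem:ops}, the square free,
primitive, totally-reflective genera are therefore exactly those of the lattices
\begin{equation}\label{eq:duals}
 \Bigl(\prod_{p\in I}\D_p\Bigr)(M),
\end{equation}
where $M$ is strongly square free and totally-reflective, and $I$ is a set of
prime factors of $\det M$.

\subsection{Arbitrary genera}
The operation $\E_p$ replaces each Jordan component ${}^{p^i}K_i$ of $K_p$ with
$i\geq2$ by ${}^{p^{i-2}}K_i$, and changes nothing else. It preserves
primitivity and satisfies $p\E_p(K)\subseteq K\subseteq\E_p(K)$. Finitely many
such steps make any lattice square free. The next lemma shows that only $2$ and
$3$ can disappear from the determinant along the way.

\begin{lem}\label{lem:new}
Let $K$ be primitive and totally-reflective, and suppose that
$M:=\E_p(K)\neq K$. Then $p\mid6\det M$.
\end{lem}

\begin{proof}
Suppose not. Then $M_p=A\perp B$ and $K_p=A\perp pB$, with $A$ and $B$
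unimodular and nonzero. Let $X$ be any subspace of $M/pM$ isometric to $A/pA$,
and let $K'$ be its inverse image in $M$. Lifting a basis of $X$ gives
$M_p=A'\perp B'$ and $K'_p=A'\perp pB'$. Comparing dimensions and determinants,
we find $A'\cong A$ and $B'\cong B$. So $K'$ is in the genus of $K$, and
$\E_p(K')=M$.

As $v_p(\det K')$ is even and positive, $\det K'\notin\{5,125\}$, and $K'$ has a
root basis. Its reflections preserve $M$, so the primitive vectors $\gamma_i$ of
$M$ on the same rays form a root basis of $M$. (Within a component $\sA_2$ they
are conjugate, hence of equal norm.) Modulo $p$, the $\gamma_i$ form a basis of
$M/pM$ by ($*$), and they are anisotropic because $M_p$ is unimodular. Each
$s_{\gamma_i}$ preserves $X$, so $\gamma_i$ reduces into $X$ or into $X^\perp$.
Thus both $X$ and $X^\perp$ are spanned by reductions of roots of $M$.

One of these two spaces is a line or a plane. By Witt's theorem, the number of
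choices for $X$ is $|O(M/pM)|/(|O(X)|\,|O(X^\perp)|)$. We evaluate it by (F3),
using $p\geq5$.
\begin{itemize}
\item If $n=3$, there are at least $p(p-1)/2\geq10$ choices. A root system of
rank $3$ has at most $9$ root lines.
\item If $n=4$ and $\dim X$ is odd, there are at least $p(p^2-1)/2\geq60$
choices. A root system of rank $4$ has at most $24$ root lines.
\item If $n=4$ and $\dim X=2$, there are at least $p^2(p-1)^2/2\geq200$ choices.
The roots of $\sF_4$ span $122$ planes ($72$ of type $2\sA_1$, $32$ of type
$\sA_2$ and $18$ of type $\mathsf B_2$). Any other root system of rank $4$ has
at most $16$ root lines, which span at most $120$ planes.
\end{itemize}
Each case is a contradiction.
\end{proof}

\begin{prop}\label{prop:finite}
There are only finitely many primitive, totally-reflective genera of dimension
$3$ or $4$, and no prime above $673$ divides their determinants.
\end{prop}

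\begin{proof}
Let $L$ belong to such a genus. By Lemmas \ref{lem:ops} and \ref{lem:new} and
section 4.1, each prime factor $\geq5$ of $\det L$ also divides the determinant
of a strongly square free, totally-reflective lattice. So it is at most $673$,
and the prime $\ell=677$ does not divide $\det L$.

Take a root basis $\alpha_1,\dots,\alpha_n$ of $L$ and choose $x$ for it by
Lemma \ref{lem:avoid}. By (N4), a neighbour along $x$ has a root
$\beta\notin L$. By Lemma \ref{lem:key}, each $Q(\alpha_i)/Q(\beta)$ is a
quotient of two positive integers $\leq4\ell^2$. This leaves finitely many root
bases up to similarity, and \eqref{eq:sandwich} leaves finitely many lattices
for each. Similar primitive lattices are isometric, so the assertion follows.
\end{proof}

\begin{thm}\label{thm:main}
Let $n\in\{3,4\}$. The following procedure terminates, and the list it produces
consists of exactly the primitive, totally-reflective genera of dimension $n$.
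\begin{itemize}
\item[(1)] Among the strongly square free genera whose determinants satisfy
Theorems \ref{thm:number} and \ref{thm:size}, list the totally-reflective ones.
\item[(2)] Add their partial duals \eqref{eq:duals}.
\item[(3)] For each genus on the list, including those added in this step,
choose one representative $M$. For each prime $p\mid6\det M$ and each primitive
$K$ with $pM\subseteq K\subsetneq M$ and $\E_p(K)=M$, add the genus of $K$ if it
is totally-reflective and not yet listed.
\end{itemize}
\end{thm}

\begin{proof}
Each test is a finite computation. Reduction theory lists the classes of a given
determinant $d$, and local invariants sort them into genera. A root $\alpha$ of
such a lattice $L$ satisfies $2\alpha/Q(\alpha)\in L^\#\subseteq d^{-1}L$, so it
is one of the finitely many vectors whose norm divides $2d$. Step (1) involves
finitely many determinants. Only primitive, totally-reflective genera are ever
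listed, so step (3) stops by Proposition \ref{prop:finite}.

Conversely, let $K$ be primitive and totally-reflective. We show by induction on
$\det K$ that its genus is listed. If $K$ is square free, this follows from
Theorems \ref{thm:number} and \ref{thm:size} and section 4.1. Otherwise
$\E_p(K)\neq K$ for some $p$. The lattice $\E_p(K)$ is primitive,
totally-reflective and of smaller determinant, so its genus is listed, say with
representative $M$. By Lemma \ref{lem:ops}, $M=\E_p(K')$ for some $K'$ in the
genus of $K$. By Lemma \ref{lem:new}, $p\mid6\det M$. Hence $K'$ is examined in
step (3).
\end{proof}

\section{The lists of genera}

Nothing above depends on a machine computation or on a result of \cite{Tur}.
Writing out the lists of Theorem \ref{thm:main} does require a computer, and we
have not done so. The numbers reported in \cite{Tur}, section 6, are as follows.
\[
\begin{array}{c|c|c|c}
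 &\text{strongly square free}&\text{square free}&\text{all}\\ \hline
 n=3&52&289&1234\\
 n=4&88&230&930
\end{array}
\]
By Remark \ref{rem:compare}, every genus tested in our step (1) lies within the
range that Turkalj reports having tested, and step (2) is the same as his. So
the first two columns follow from Theorem \ref{thm:main} and a part of his
machine tests.

We do not assert the last column. In the copy of \cite{Tur} available to us, the
tables are sorted by determinant and break off at determinant $9$. Neither shows
a genus of determinant $8$ with cyclic discriminant group, although such genera
belong to the classification.

\begin{prop}
The lattices $\langle1,1,8\rangle$ and $\langle1,1,1,8\rangle$ are
totally-reflective.
\end{prop}

\begin{proof}
Let $K$ be in one of the two genera. Then $M=\E_2(K)$ has determinant $2$.
Hermite's bound $(4/3)^{(k-1)/2}\,2^{1/k}$ for the minimum of a $k$-dimensional
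lattice of determinant $2$ is less than $2$ for $k=2,3,4$. Splitting off vectors
of norm $1$, we obtain an orthogonal basis of $M$. The reflections in its
members act trivially on $M/2M$. As $2M\subseteq K\subseteq M$, they preserve
$K$, so $K$ is reflective.
\end{proof}

The totals $1234$ and $930$ should therefore be checked against a fresh run of
step (3).

\end{document}
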